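\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\def\R{{\mathbb R}}
\def\NN{{\mathcal N}}
\def\CC{{\mathcal C}}
\def\one{{\mathbf 1}}
\def\n#1{{\left\|{#1}\right\|}}
\def\jp#1{{\left\langle{#1}\right\rangle}}

\title[The invariant smoothing estimate]{The invariant smoothing estimate for non-dispersive and time-dependent equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruzhansky and Sugimoto conjectured that the estimate
\[
\n{\jp{x}^{-s}|\nabla a(D_x)|^{1/2}e^{ita(D_x)}\varphi}_{L^2(\R_t\times\R^n_x)}
\le C\n{\varphi}_{L^2}\qquad(s>1/2)
\]
needs no dispersiveness assumption. We characterise the symbols for which it holds. They include all semialgebraic symbols and all smooth symbols without flat points which are dispersive at infinity. The conjecture fails, however, for a smooth elliptic symbol with only one critical point, and we find the optimal substitute for $C^k$ symbols. We also prove the time-dependent form of the conjecture for all real differential operators $b(t,D_x)$ whose coefficients are polynomials in $t$, or more generally are definable in an o-minimal structure. It was previously known for products $c(t)a(D_x)$. The proof gives a version of the Phong--Stein damping theorem which is uniform over all polynomial phases of given degree.
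\end{abstract}

\maketitle

\section{Introduction}

For a real-valued symbol $a(\xi)$, the function $u=e^{ita(D_x)}\varphi$ solves
\[
(i\partial_t+a(D_x))u=0,\qquad u(0,x)=\varphi(x).
\]
Its smoothing properties are well understood when $\nabla a$ does not vanish; see \cite{CS,KPV,RS1} and the references there. At critical points of $a$ the usual estimates break down. Ruzhansky and Sugimoto \cite{RS} therefore proposed the \emph{invariant estimate}
\begin{equation}\label{inv}
\n{\jp{x}^{-s}|\nabla a(D_x)|^{1/2}e^{ita(D_x)}\varphi}_{L^2(\R_t\times\R^n_x)}
\le C\n{\varphi}_{L^2}\qquad(s>1/2),
\end{equation}
and conjectured that it persists in the non-dispersive case. They proved it for four classes: radial symbols with finitely many critical radii, polynomials, homogeneous symbols of order two whose Hessian has rank at least $n-1$ at critical points, and symbols with finitely many critical points, all non-degenerate, which are dispersive at infinity \cite[Theorems 3.1--3.4]{RS}.

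For the equation $(i\partial_t+b(t,D_x))u=0$ the corresponding estimate is
\begin{equation}\label{invt}
\n{\jp{x}^{-s}|\nabla_\xi b(t,D_x)|^{1/2}e^{i\int_0^tb(\tau,D_x)d\tau}\varphi}_{L^2(\R_t\times\R^n_x)}
\le C\n{\varphi}_{L^2}\qquad(s>1/2).
\end{equation}
It was obtained in \cite[Section 4]{RS} for $b=c(t)a(\xi)$ with $c>0$. Federico and Ruzhansky \cite{FR} record \eqref{invt} as a conjecture and treat products in which $c$ may vanish. Both arguments remove $c$ by a change of time. We know of no earlier result on \eqref{invt} for a general class of symbols which are not products.

\medskip
In this paper we determine when \eqref{inv} is true, and we prove \eqref{invt} without any product structure. The results are as follows.
\begin{itemize}
\item Estimate \eqref{inv} holds for all $s>1/2$ if and only if, for each $\varepsilon>0$, almost all level sets of $a$ have area $O(r^{n-1-\varepsilon})$ in balls of radius $r\le1$, uniformly (Corollary \ref{C:crit}).
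\item It holds, together with its endpoint version, for all symbols definable in an o-minimal structure. It also holds for smooth symbols without flat points which are homogeneous or dispersive at infinity (Theorem \ref{T:pos}). These classes and the radial case treated with them contain the four cases above.
\item The conjecture is false in general, even for a smooth elliptic symbol with $\nabla a(\xi)\ne0$ for all $\xi\ne0$ (Theorem \ref{T:counter}). The other two invariant estimates conjectured in \cite{RS} fail for an elliptic polynomial (Example \ref{E:other}).
\item For $C^k$ symbols dispersive at infinity, the optimal power of $|\nabla a|$ near the critical set is $k/(2k-2)$ (Theorem \ref{T:Ck}). For smooth symbols the conjecture is thus true up to an arbitrarily small power.
\item Estimate \eqref{invt} holds whenever $b$ is a polynomial in $\xi$ with definable coefficients (Theorem \ref{T:time}). Neither hypothesis can be omitted (Theorem \ref{T:rough} and Example \ref{E:log}).
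\end{itemize}

The first four results rest on the link between smoothing and traces on level sets. This link goes back to Kato \cite{K} and appears in \cite[Section 2.2]{RS} and \cite{BRS}. It is not available in the time-dependent case, where we argue with oscillatory integral operators instead. In particular we show that
\begin{equation}\label{PS}
\n{\int_\R e^{iS(t,\xi)}|\partial_t\partial_\xi S(t,\xi)|^{1/2}f(\xi)\,d\xi}_{L^2(\R_t)}
\le C_d\n{f}_{L^2}
\end{equation}
for every real polynomial $S$ of degree at most $d$. Phong and Stein \cite{PS} proved the local form of \eqref{PS} for analytic phases $\lambda S$, with a constant depending on $S$. Phong, Stein and Sturm \cite{PSS} obtained a uniform bound for each dyadic piece $|\partial_t\partial_\xi S|\approx2^j$, and Shi \cite{Shi} proved the uniform damping estimate for weighted homogeneous polynomials.

\medskip
Section \ref{S:level} contains the criterion, which is applied in Section \ref{S:nondisp}. Time-dependent equations occupy Section \ref{S:time}. The facts on definable families and the operator van der Corput lemma that we need are collected in Appendix \ref{S:tools}.

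The Fourier transform is unitary. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Balls $B(\xi,r)$ are open, and $M$ is the uncentred Hardy--Littlewood maximal operator. Estimates are proved for dense classes of data and extend by continuity.

\section{Invariant smoothing estimates and level sets}\label{S:level}

Let $a$ be real-valued and $C^1$ on an open set $U\subset\R^n$ whose complement is null. Let $\omega\ge0$ be a Borel function such that $\sigma=(\omega|\nabla a|)^{1/2}$ is locally bounded in $U$. Estimate \eqref{inv} corresponds to $\omega=1$. Let $\nu_\lambda$ be $\omega$ times the $(n-1)$-dimensional Hausdorff measure on $\{\xi\in U:a(\xi)=\lambda\}$. The coarea formula reads
\begin{equation}\label{coarea}
\int F\sigma^2\,d\xi=\int_\R\int F\,d\nu_\lambda\,d\lambda .
\end{equation}
We compare the quantities
\begin{align*}
\NN(r)&=\operatorname*{ess\,sup}_{\lambda\in\R}\ \sup_{\xi\in\R^n}\nu_\lambda(B(\xi,r)),\\
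\CC(R)&=\sup_{\n{\varphi}_{L^2}=1}\int_\R\int_{|x|<R}|\sigma(D_x)e^{ita(D_x)}\varphi|^2\,dx\,dt .
\end{align*}
The use of ball conditions for this purpose is familiar from \cite{AH,St}.

\subsection{The criterion}

\begin{thm}\label{T:crit}
We have $\CC(R)\approx R^n\NN(1/R)$ for all $R>0$, with constants depending only on $n$. Infinite values are allowed.
\end{thm}

\begin{proof}
Let $\widehat\varphi$ be bounded with compact support in $U$. Put $g=\widehat\varphi/\sigma$ where $\sigma>0$ and $g=0$ elsewhere, and let $E_\lambda g(x)=\int e^{ix\cdot\xi}g\,d\nu_\lambda$. By \eqref{coarea} we have $\int\n{g}^2_{L^2(\nu_\lambda)}d\lambda\le\n{\varphi}^2_{L^2}$ and
\[
\sigma(D_x)e^{ita(D_x)}\varphi(x)=(2\pi)^{-n/2}\int e^{it\lambda}E_\lambda g(x)\,d\lambda .
\]
Plancherel's theorem in $t$ gives
\begin{equation}\label{planch}
\int|\sigma(D_x)e^{ita(D_x)}\varphi(x)|^2dt=(2\pi)^{1-n}\int|E_\lambda g(x)|^2d\lambda .
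\end{equation}
Take a Schwartz function $\psi\ge\one_{B(0,1)}$ with $\widehat\psi$ supported in $B(0,1)$. For almost every $\lambda$,
\begin{align*}
\int\psi(x/R)|E_\lambda g|^2dx
&\lesssim R^n\iint_{|\xi-\eta|<1/R}|g(\xi)g(\eta)|\,d\nu_\lambda(\xi)\,d\nu_\lambda(\eta)\\
&\le R^n\NN(1/R)\n{g}^2_{L^2(\nu_\lambda)} .
\end{align*}
This proves the upper bound.

Conversely, let $K\subset U\cap B(\xi_0,1/R)$ be compact, let $\Lambda\subset\R$ be Borel, and take $\widehat\varphi=\sigma\one_{K\cap a^{-1}(\Lambda)}$. Since $\cos1>1/2$, we have $|E_\lambda g(x)|\ge\nu_\lambda(K)/2$ for $|x|<R$ and almost every $\lambda\in\Lambda$. Hence
\[
R^n\int_\Lambda\nu_\lambda(K)^2d\lambda\lesssim\CC(R)\int_\Lambda\nu_\lambda(K)\,d\lambda ,
\]
and the last integral is finite. As $\Lambda$ is arbitrary, $\nu_\lambda(K)\lesssim R^{-n}\CC(R)$ almost everywhere. It remains to exhaust $U\cap B(\xi_0,1/R)$ by a sequence of compact sets and to let $\xi_0$ run over rational points.
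\end{proof}

\begin{cor}\label{C:crit}
Consider \eqref{inv} with $\sigma(D_x)$ in place of $|\nabla a(D_x)|^{1/2}$.
\begin{itemize}
\item It holds for all $s>1/2$ if and only if $\NN(r)\le C_\varepsilon r^{n-1-\varepsilon}$ for all $\varepsilon>0$ and $0<r\le1$.
\item The stronger endpoint estimate
\begin{equation}\label{end}
\int_\R\int_{|x|<R}|\sigma(D_x)e^{ita(D_x)}\varphi|^2\,dx\,dt\le CR\n{\varphi}^2_{L^2}\qquad(R\ge1)
\end{equation}
holds if and only if $\NN(r)\lesssim r^{n-1}$ for $0<r\le1$.
\item If $\NN(1)=\infty$, it fails for every $s$. It even fails when $\jp{x}^{-s}$ is replaced by the characteristic function of any ball.
\end{itemize}
\end{cor}

\begin{proof}
The estimate with exponent $s>0$ implies $\CC(R)\lesssim R^{2s}$ for $R\ge1$. By dyadic summation, this bound implies the estimate for every larger exponent. The first two claims follow. For the third, use translation invariance and note that $\NN(1)=\infty$ forces $\NN(r)=\infty$ for every $r$.
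\end{proof}

\subsection{Counting along lines}

Given an orthonormal basis $e_1,\dots,e_n$, the sets $E_j=\{\xi\in U:\sqrt n\,|\partial_{e_j}a|\ge|\nabla a|\}$ cover $U$.

\begin{lem}\label{L:lines}
Let $V$ be open. Suppose that for each $j$ and each line $L$ parallel to $e_j$,
\[
\sum_{\xi\in L\cap V\cap E_j,\ a(\xi)=\lambda}\omega(\xi)\le N\qquad\text{for almost every }\lambda .
\]
Then, for almost every $\lambda$, we have $\nu_\lambda(V\cap B)\le C_nNr^{n-1}$ for all balls $B$, where $r$ is the radius of $B$.
\end{lem}

\begin{proof}
For a Borel set $\Lambda$, formula \eqref{coarea} and the one-dimensional area formula on each line give
\[
\int_\Lambda\nu_\lambda(V\cap B)\,d\lambda
\le\sqrt n\sum_j\int_{V\cap B\cap E_j\cap a^{-1}(\Lambda)}\omega|\partial_{e_j}a|\,d\xi
\le C_nNr^{n-1}|\Lambda| .
\]
Apply this to all balls with rational centre and radius.
\end{proof}

\section{Smoothing estimates for non-dispersive equations}\label{S:nondisp}

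We call $a$ \emph{dispersive at infinity} if, for all large $|\xi|$, it is $C^2$ and satisfies
\begin{equation}\tag{{\bf D}}
\nabla a(\xi)\ne0,\qquad|\nabla^2a(\xi)|\le C|\nabla a(\xi)| .
\end{equation}
This is weaker than assumption (L$'$) of \cite{RS}. Under (D), Gronwall's inequality provides $c>0$ such that
\[
|\nabla a(\xi)-\nabla a(\xi_0)|<n^{-1/2}|\nabla a(\xi_0)|\qquad(\xi\in B(\xi_0,c))
\]
for all large $|\xi_0|$. Choose a basis with $\partial_{e_j}a(\xi_0)=n^{-1/2}|\nabla a(\xi_0)|$ for every $j$. If $\omega\le1$, Lemma \ref{L:lines} then applies to $V=B(\xi_0,c)$ with $N=1$. So under (D) it suffices to verify the condition $\nu_\lambda(B(\xi,r))\lesssim r^{n-1}$ for bounded $\xi$.

\subsection{Definable symbols and symbols of finite type}

A point is \emph{flat} if all derivatives of $a$ of positive order vanish there. Non-constant real analytic symbols have no flat points.

\begin{thm}\label{T:pos}
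Estimate \eqref{end} with $\sigma=|\nabla a|^{1/2}$, and hence \eqref{inv}, holds in each of the following cases.
\begin{enumerate}
\item On each line parallel to a coordinate axis, $a|_U$ takes almost every value at most $N$ times. The constant in \eqref{end} is then $C_nN$. Every symbol definable in an o-minimal structure has this property for some $N$.
\item $a\in C^\infty(\R^n)$ has no flat point and satisfies {\rm(D)}.
\item $a\in C^\infty(\R^n\setminus0)$ is positively homogeneous, of any real order, and has no flat point.
\end{enumerate}
\end{thm}

\begin{proof}
Case (1) is Lemma \ref{L:lines}. A definable function is $C^1$ on an open set of full measure, and (O1) of Appendix \ref{S:tools} provides $N$.

At a point which is not flat, let $k\ge1$ be the lowest degree of a non-zero homogeneous Taylor term. There is an orthonormal basis at none of whose vectors this term vanishes. Thus $\partial_{e_j}^ka\ne0$ for all $j$ on a small ball $V$. By Rolle's theorem, Lemma \ref{L:lines} applies with $N=k$. Compactness now gives (2).

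In case (3), the same argument on $1\le|\xi|\le2$ and scaling show that the shell $2^j\le|\xi|<2^{j+1}$ contributes $O(\min(r,2^j)^{n-1})$ to $\nu_\lambda(B(\xi_0,r))$. The ball meets at most three shells with $2^j>r$, so for $n\ge2$ the sum is $O(r^{n-1})$. For $n=1$, case (1) applies with $N=2$.
\end{proof}

\begin{example}
Case (1) covers $a=f(|\xi|)$ whenever $f\in C^1(0,\infty)$ takes almost every value boundedly often. For a polynomial of degree $m$ it gives \eqref{end} with constant $C_nm$. This growth is optimal: if $T_m$ is the Chebyshev polynomial, then $\NN(1)\gtrsim m$ for $a=T_m(\xi_1)$. In cases (2) and (3) the critical points may be non-isolated and the Hessian may vanish at them.
\end{example}

\subsection{Counterexamples}

A single flat point can destroy the estimate.

\begin{thm}\label{T:counter}
Let $n\ge2$. There is $a\in C^\infty(\R^n)$ such that $a\ge1$, $a(\xi)=1+|\xi|^2$ for $|\xi|\ge1$, and $\nabla a(\xi)\ne0$ for $\xi\ne0$, but \eqref{inv} fails for every $s$.
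\end{thm}

\begin{proof}
Take $\psi\in C_c^\infty(1,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[5/4,7/4]$. In polar coordinates $\xi=\rho\vartheta$, let
\[
G(\xi)=\rho+c\sum_{j\ge1}2^{-j}\psi(2^j\rho)\sin(2^{jn}\vartheta_1),
\]
where $0<c\le1/10$ is so small that $\partial_\rho G\ge1/2$. Then $G\approx\rho$, and near the origin each derivative of $G$ is bounded by a negative power of $\rho$. Choose a smooth $F$ on $(0,\infty)$ with $F'>0$, $F(y)=1+e^{-1/y}$ near $0$, and $F(y)=1+y^2$ for $y\ge1$. Then $a=F\circ G$, with $a(0)=1$, is smooth and has the stated properties.

For $1.4\le2^jy\le1.6$, the level set $a=F(y)$ is the radial graph $\rho=y-c2^{-j}\sin(2^{jn}\vartheta_1)$. It lies in the unit ball, and its area is at least
\[
\int_{\mathbb S^{n-1}}\rho^{n-2}|\nabla_\vartheta\rho|\,d\vartheta\gtrsim2^{-j(n-1)}2^{jn}=2^j .
\]
Hence $\NN(1)=\infty$.
\end{proof}

\begin{example}\label{E:other}
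Two further estimates are conjectured in \cite[Section 2.2]{RS}, for instance for elliptic symbols of order $m$. They involve the operators
\[
|x|^{\alpha-m/2}|\nabla a(D_x)|^{\alpha/(m-1)}\quad\Big(\frac{m-n}2<\alpha<\frac{m-1}2\Big),
\]
and $\jp{x}^{-m/2}\jp{\nabla a(D_x)}^{1/2}$ with $n>m>1$. Both fail for $a=1+(|\xi|^2-1)^2$. Indeed, take $U=\{\nabla a\ne0\}$. Then $\omega$ is $|\nabla a|^{2\alpha/3-1}$ or $\jp{\nabla a}/|\nabla a|$. As $\lambda\downarrow1$, the level sets are pairs of spheres tending to the unit sphere, and $\omega\to\infty$ on them. So $\NN(1)=\infty$.
\end{example}

\subsection{The optimal estimate for symbols of class $C^k$}

For $\delta\ge0$ put $\sigma_\delta=|\nabla a|^{1/2}\min(1,|\nabla a|)^\delta$.

\begin{thm}\label{T:Ck}
Let $n\ge1$, $k\ge2$ and $\delta_k=1/(2k-2)$. If $a\in C^k(\R^n)$ satisfies {\rm(D)}, then \eqref{end} holds with $\sigma=\sigma_{\delta_k}$. There is such an $a$ for which \eqref{inv}, with $\sigma_\delta$ in place of $|\nabla a|^{1/2}$, fails for all $0\le\delta<\delta_k$ and all $s$.
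\end{thm}

\begin{proof}
Here $\omega=\min(1,|\nabla a|)^{1/(k-1)}$. We apply Lemma \ref{L:lines} on a large ball $V$, using an inequality of Glaeser type (compare \cite{GG}). Let $g$ be the restriction of $a-\lambda$ to a chord parallel to $e_j$. Arrange any finite set of zeros of $g$ in consecutive groups of $k$, with fewer than $k$ left over. If a group spans an interval of length $\ell$, then each of $g',\dots,g^{(k-1)}$ vanishes somewhere in that interval. Hence $|g'|\le\ell^{k-1}\sup|g^{(k)}|$ on it, and $\omega\lesssim\ell$ at those of its points which lie in $E_j$. The lengths $\ell$ add up to at most the diameter of $V$. The hypothesis of the lemma follows.

For sharpness, let $B_j$ be the disjoint balls with centres $(2^{-j},0,\dots,0)$ and radii $2^{-j-2}$, $j\ge1$. Let $\psi_j\in C_c^\infty(B_j)$ be rescalings of one bump function, equal to $1$ on $\frac12B_j$. Take a smooth $a_0$ which vanishes on the unit ball and equals $|\xi|^2$ for large $|\xi|$, and set
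\[
a=a_0+\sum_j\varepsilon_j\psi_j(\xi)\sin(N_j\xi_1),\qquad N_j=2^{j^2},\quad\varepsilon_j=2^{-j}N_j^{-k}.
\]
The series converges in $C^k$. For large $j$ and $|\lambda|<\varepsilon_j/2$, the level set in $\frac12B_j$ has area $\gtrsim2^{-jn}N_j$, and $|\nabla a|\approx\varepsilon_jN_j$ on it. For $\sigma_\delta$ with $\delta<\delta_k$ we obtain
\[
\NN(1)\gtrsim2^{-j(n+2\delta)}N_j^{1-2\delta(k-1)}\longrightarrow\infty .\qedhere
\]
\end{proof}

For smooth symbols satisfying (D), every $\delta>0$ is therefore admissible. The choice $\varepsilon_j=N_j^{-j}$ above shows that $\delta=0$ is not, also when $n=1$.

\section{Equations with time-dependent coefficients}\label{S:time}

\subsection{Differential operators}

\begin{thm}\label{T:time}
Let $b(t,\xi)=\sum_{|\gamma|\le m}c_\gamma(t)\xi^\gamma$. Suppose that the $c_\gamma$ are real-valued, locally integrable, and definable in one o-minimal structure. Then, for all $R>0$,
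\[
\int_\R\int_{|x|<R}\big||\nabla_\xi b(t,D_x)|^{1/2}e^{i\int_0^tb(\tau,D_x)d\tau}\varphi\big|^2dx\,dt\le CR\n{\varphi}_{L^2}^2 .
\]
In particular \eqref{invt} holds. If $b$ is a polynomial in $(t,\xi)$, then $C$ depends only on $n$ and the degree of $b$.
\end{thm}

No ellipticity, dispersiveness or sign condition is imposed. For instance, the theorem applies to
\[
b=t\xi_1^3+e^{-t}\xi_1\xi_2^2+(1-|t|^{1/2})|\xi|^2 .
\]

We reduce it to one space dimension. Let $b(t,\xi)$ be a real polynomial of degree at most $d$ in $\xi\in\R$, with coefficients locally integrable on a time interval containing a point $t_*$. Put
\begin{equation}\label{Tq}
\begin{gathered}
S(t,\xi)=\int_{t_*}^tb(\tau,\xi)\,d\tau,\qquad P=\partial_\xi b,\\
T_qf(t)=\int e^{iS(t,\xi)}q(t,\xi)f(\xi)\,d\xi .
\end{gathered}
\end{equation}

\begin{thm}\label{T:osc}
Suppose that $b$ and the real amplitude $q$ range over definable families, and that $q^2\le|P|$. Then $\n{T_q}_{L^2\to L^2}\le C$, where $C$ depends only on $d$ and the families.
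\end{thm}

Polynomials of bounded degree form a semialgebraic family, so \eqref{PS} is a special case.

\begin{proof}[Proof of Theorem \ref{T:time}]
Let $q_j=|\nabla_\xi b|^{1/2}$ on the set where $j$ is the first index maximising $|\partial_{\xi_j}b|$, and $q_j=0$ elsewhere. Then $\sum_jq_j=|\nabla_\xi b|^{1/2}$ and $q_j^2\le\sqrt n\,|\partial_{\xi_j}b|$. Write $x'$, $\xi'$ for the variables other than $x_j$, $\xi_j$. Apply Plancherel's theorem in $x'$. Then apply Theorem \ref{T:osc} to $f=e^{ix_j\xi_j}\widehat\varphi(\cdot,\xi')$, with $\xi'$ as a parameter of the family. This gives
\[
\sup_{x_j}\n{q_j(t,D_x)e^{i\int_0^tb(\tau,D_x)d\tau}\varphi}_{L^2(\R_t\times\R^{n-1}_{x'})}\lesssim\n{\varphi}_{L^2}.
\]
Square, integrate over $|x_j|<R$, and sum in $j$. If $b$ is a polynomial, include its coefficients among the parameters.
\end{proof}

\subsection{Proof of Theorem \ref{T:osc}}

We use the words \emph{tame} and \emph{cell} as in Appendix \ref{S:tools}.

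\medskip\noindent\emph{Step 1: reductions.}
By truncation and Fatou's lemma, we may assume that $q$ is bounded with bounded support. We may split $q$ into boundedly many tame pieces and, by a limiting argument, shrink the time interval of a cell to a compact subinterval. Reflections and complex conjugation preserve the norm. So does a $C^1$ change of time $\tau=\tau(t)$, which replaces $b$ by $b/\tau'$ and $q$ by $q/|\tau'|^{1/2}$.

Let $q_1,q_2$ be tame and supported in a cell on which $P$ has a constant sign. The kernels $K$ of $T_{q_1}^*T_{q_2}$ and $L$ of $T_{q_1}T_{q_2}^*$ satisfy
\begin{equation}\label{kern}
\begin{aligned}
|K(\xi,\eta)|&\lesssim\sup_t\frac{|q_1(t,\xi)q_2(t,\eta)|}{\int_{[\xi,\eta]}|P(t,\zeta)|\,d\zeta},\\
|L(t,t')|&\lesssim\sup_\xi\frac{|q_1(t,\xi)q_2(t',\xi)|}{\int_{[t',t]}|P(\tau,\xi)|\,d\tau},
\end{aligned}
\end{equation}
where the suprema are over points at which the numerator is non-zero. This follows from \eqref{vdc}. The phase derivatives are $b(t,\eta)-b(t,\xi)$, which is tame in $t$, and $\int_{t'}^tP(\tau,\xi)\,d\tau$, which is a polynomial of bounded degree in $\xi$. Their moduli are the denominators, because the segments of integration lie in the cell.

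\medskip\noindent\emph{Step 2: factorisation.}
We use the standard decomposition according to the nearest root (compare \cite{CRW}). After a splitting in $t$, the degree of $P(t,\cdot)$ is constant. Its complex roots $z_i(t)$, ordered lexicographically, are tame. On the set where $z_l$ is a root nearest to $\xi$, put $\theta=\operatorname{Re}z_l$. The triangle inequality gives
\[
|\xi-z_i|\approx\max\big(|\xi-\theta|,\ |\operatorname{Im}z_l|+|z_i-z_l|\big)\qquad\text{for every }i.
\]
Split further according to which entry is larger. After a reflection, we may then assume that $q$ is supported in a cell $\Omega$ on which $P$ has a constant sign and
\begin{equation}\label{model}
|P(t,\xi)|\approx A(t)(\xi-\theta(t))^p,\qquad\xi>\theta(t).
\end{equation}
Here $A>0$ and $\theta$ are tame, and $0\le p\le d$ is an integer. (If $P(t,\cdot)$ has no roots, $p=0$.) The case $p=0$ is Corollary \ref{C:flat}. From now on $p\ge1$.

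\medskip\noindent\emph{Step 3: the case of constant $\theta$.}
Let $T_j$ be the part of $T_q$ where $2^j\le\xi-\theta(t)<2^{j+1}$. By Corollary \ref{C:flat}, $\n{T_j}\lesssim1$. For $j\le k-2$, the first denominator in \eqref{kern} is $\gtrsim A(t)2^{k(p+1)}$. So the kernel of $T_j^*T_k$ is $O(2^{-k}2^{-(k-j)p/2})$, and it vanishes unless $|\xi-\eta|\le2^{k+1}$. Therefore, for any $\theta$,
\begin{equation}\label{half}
\n{T_j^*T_k}\lesssim2^{-|j-k|/2}.
\end{equation}
If $\theta$ is constant, then $T_jT_k^*=0$ for $j\ne k$, and the Cotlar--Stein lemma completes the proof.

\medskip\noindent\emph{Step 4: the case of moving $\theta$.}
By (O1) we may now assume $\theta'\ne0$ and take $\theta$ as the time variable. Thus $\theta(t)=t$ in \eqref{model}. We first note a consequence of the cases already proved.
\begin{quote}
$(*)$ \ If there is a constant $t_0$ such that $|t-t_0|\lesssim\xi-t$ wherever $q\ne0$, then $\n{T_q}\lesssim1$.
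\end{quote}
Indeed, in that case $\xi-t\approx\max(|t-t_0|,|\xi-t_0|)$. Where the first entry is larger we have \eqref{model} with $p=0$. Where the second is larger we have it, up to reflection, with constant $\theta$.

Put $h=|A/A'|$ and $\varepsilon=1/(4d+4)$. After another splitting, $A$ is $C^2$, and either $A'\equiv0$ (so $h=\infty$) or $A'\ne0$. We may also assume that one of the following three conditions holds throughout the cell.

\smallskip
(a) \emph{$2(\xi-t)\le h(t)$.} If $(t',\xi),(t,\xi)\in\Omega$ and $t'\le\tau\le t$, then
\[
\Big|\log\frac{A(\tau)}{A(t')}\Big|\le\frac12\log\frac{\xi-t'}{\xi-\tau}.
\]
Consider the kernel of $T_jT_k^*$ with $j\le k-2$, so that $\xi-t\approx2^j$ and $\xi-t'\approx2^k$. We have $A(t)\lesssim2^{(k-j)/2}A(t')$. Integrating only over $\xi-\tau\ge(\xi-t')/2$, we see that the second denominator in \eqref{kern} is $\gtrsim A(t')2^{k(p+1)}$. Thus the kernel is
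\[
O\big(2^{-k}2^{(k-j)/4}2^{-(k-j)p/2}\big),
\]
and it vanishes unless $|t-t'|\le2^{k+1}$. Hence $\n{T_jT_k^*}\lesssim2^{-|j-k|/4}$. Together with \eqref{half}, this allows us to apply the Cotlar--Stein lemma.

\smallskip
(b) \emph{$2(\xi-t)>h(t)$ and $|h'|\ge\varepsilon$.} Then $h$ is positive and monotone. So $h(t)\ge\varepsilon|t-t_0|$ for one endpoint $t_0$ of the time interval, and $(*)$ applies.

\smallskip
(c) \emph{$2(\xi-t)>h(t)$ and $|h'|<\varepsilon$.} Let $v=\pm\log A$, with the sign chosen so that $dv=dt/h$. Then $|d\log h/dv|\le\varepsilon$. Put $I_l=\{l\le v<l+1\}$ and $W_l=\one_{I_l}T_q$. For $t\in I_l$ and $(t,\xi)\in\Omega$ we have $|I_l|\lesssim h(t)\lesssim\xi-t$. So $\n{W_l}\lesssim1$ by $(*)$. Also $W_l^*W_{l'}=0$ for $l\ne l'$.

To estimate $W_lW_{l'}^*$, let $N=|l-l'|\ge2$. Take $(t,\xi),(t',\xi)\in\Omega$ with $t\in I_l$, $t'\in I_{l'}$ and, say, $t'<t$. On $[t',t]$ set
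\[
G(\tau)=h(\tau)A(\tau)(\xi-\tau)^p .
\]
Since $h(\tau)<2(\xi-\tau)$, we have $|d\log G/dv|\le\varepsilon+1+2p$. As $v(t)-v(t')\ge1$, it follows that
\[
\int_{t'}^t|P(\tau,\xi)|\,d\tau\approx\int_{v(t')}^{v(t)}G\,dv\gtrsim\max(G(t),G(t')).
\]
Moreover,
\[
t-t'\le(N+1)e^{\varepsilon(N+1)}h(t)\le2(N+1)e^{\varepsilon(N+1)}(\xi-t).
\]
Estimating the three factors of $G$ separately, we get
\[
\Big|\log\frac{G(t)}{G(t')}\Big|\ge N-1-(p+1)\varepsilon(N+1)-p\log(3N+3)\ge\frac N2-C .
\]
Since $q^2\lesssim G/h$, the bound \eqref{kern} shows that the kernel of $W_lW_{l'}^*$ is $O(e^{-N/4}(h(t)h(t'))^{-1/2})$. As $\int_{I_l}dt/h\le1$, its Hilbert--Schmidt norm is $O(e^{-N/4})$. A last application of the Cotlar--Stein lemma proves Theorem \ref{T:osc}. \qed

\subsection{The role of the hypotheses}

Some restriction on the coefficients is clearly needed, since $b=\xi^2\cos t$ has periodic solutions. The next result shows that \eqref{invt} can fail even if the group velocity never changes sign.

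\begin{thm}\label{T:rough}
There are $c_1,c_2\in C^\infty(\R)$ with values in $[0,1]$ such that \eqref{invt} fails, for every $s$, for $n=1$ and $b=c_1(t)\xi+c_2(t)\xi^3$.
\end{thm}

\begin{proof}
Fix a large integer $Q$. For $K\ge1$ put
\[
z(y)=\sum_{j=1}^KQ^{3j+4}\lfloor y/Q^j\rfloor,\qquad
F(\xi)=\int_0^{Q^K}e^{i(y\xi+z(y)\xi^3)}dy .
\]
Let $1\le k\le K$ and $J_k=[Q^{-k-1},2Q^{-k-1}]$. We have $z(lQ^k+y)=z(lQ^k)+z(y)$ for integers $l\ge0$ and $0\le y<Q^k$. Thus $F=F_kD_k$, where $F_k$ is the same integral over $[0,Q^k)$ and
\[
D_k(\xi)=\sum_{0\le l<Q^{K-k}}e^{i(lQ^k\xi+z(lQ^k)\xi^3)} .
\]
For $y<Q^k$ we have $z(y)\le2Q^{3k+2}$. So on $J_k$ the phase in $F_k$ is $O(1/Q)$, and $|F_k|\ge Q^k/2$.

In the variable $\eta=Q^{k+1}\xi\in[1,2]$, the phases of two terms $l>l'$ of $D_k$ differ by $\mu\eta+\mu'\eta^3$, with $\mu>0$ and $\mu'\ge Q(l-l')$. Integrate $|D_k|^2$ against a fixed bump function on $[1,2]$. After two integrations by parts, the off-diagonal terms are $O(Q^{-2}(l-l')^{-2})$. For large $Q$ the diagonal dominates, so $\int_{J_k}|D_k|^2d\xi\gtrsim Q^{K-2k-1}$. Summing in $k$ gives
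\[
\int_0^1|F|^2d\xi\gtrsim KQ^{K-1}.
\]

On a time interval $I_K$, choose $c_1,c_2$ to be finite sums of smooth bumps with disjoint supports, so that $(\int c_1,\int c_2)$ traces the staircase graph of $z$ over $[0,Q^K)$. Place $I_1,I_2,\dots$ one after another. Test $|\partial_\xi b(t,D_x)|^{1/2}u$ against $\one_{I_K}(t)c_1(t)^{1/2}\one_{[-1,1]}(x)$, whose squared norm is $2Q^K$. Since $c_2=0$ where $c_1\ne0$, the pairing is
\[
\sqrt{2/\pi}\int\widehat\varphi(\xi)\,e^{i\Phi(\xi)}F(\xi)\,\frac{\sin\xi}{\xi}\,d\xi ,
\]
where the real phase $\Phi$ accounts for the evolution before $I_K$. So the constant in \eqref{invt} is $\gtrsim_s(K/Q)^{1/2}$ for every $K$.
\end{proof}

\begin{example}\label{E:log}
In contrast with Theorem \ref{T:pos}, polynomial dependence on $\xi$ cannot be replaced by definability. Let $n=1$ and $b=\partial_t\Psi$, where
\[
\Psi(t,\xi)=\tfrac1{10}\jp{t}^{-1}\log\big((\xi-t)^2+e^{-2t}\big).
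\]
This symbol is real analytic and definable. For large $T$ take $\widehat\varphi=e^{i\Psi(0,\xi)}\one_{[T,T+2]}$, and let $T\le t\le T+1$. Then $|\Psi|\le1/5$ on the support of $\widehat\varphi$, and $|\partial_\xi b|\gtrsim T^{-1}(\xi-t)^{-2}$ for $e^{-T/2}\le\xi-t\le1$. For $|x|\le1/4$ the Fourier integral has no cancellation, so $\big||\partial_\xi b(t,D_x)|^{1/2}u(t,x)\big|\gtrsim T^{1/2}$. Thus \eqref{invt} fails for every $s$.
\end{example}

These examples do not amount to a characterisation. We do not know an analogue of Corollary \ref{C:crit} for general $b(t,\xi)$.

\appendix
\section{Definable families and the operator van der Corput lemma}\label{S:tools}

\subsection{Definable families}

An o-minimal structure is a collection of subsets of the spaces $\R^k$, called definable. It contains the semialgebraic sets and is closed under Boolean operations, products and projections, and its members in $\R$ are finite unions of points and intervals. A function is definable if its graph is. The semialgebraic sets form such a structure. There is also one in which $e^t$, $\log t$, $\arctan t$ and all real powers are definable. See \cite{D,DM}.

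A definable family consists of the fibres of one definable set or function depending on finitely many real parameters. We call an object \emph{tame} if it ranges over a definable family fixed by the data, and all bounds are uniform over that family. Algebraic operations, inequalities, derivatives, inverse functions and the introduction of further real parameters preserve tameness.

A \emph{cell} is a set $\{(t,\xi):t\in I,\ \alpha(t)<\xi<\beta(t)\}$, where $I$ is an interval and $\alpha<\beta$ are continuous and monotone. Its horizontal and vertical sections are intervals. The monotonicity and cell decomposition theorems with parameters \cite{D,DM} give the following facts.
\begin{itemize}
\item[(O1)] The domain of a tame function of one variable splits into boundedly many points and intervals. On each interval the function is $C^2$, and its derivative vanishes either identically or nowhere.
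\item[(O2)] Up to a null set, a bounded tame subset of $\R^2$ is a disjoint union of boundedly many tame cells.
\end{itemize}
If $\phi$ is real and absolutely continuous, and $g$ is real and tame with compact support, then (O1) and the second mean value theorem give
\begin{equation}\label{vdc}
\Big|\int e^{i\phi}\phi'g\Big|\lesssim\sup|g| .
\end{equation}

\subsection{The operator van der Corput lemma}

For phases which are polynomial in both variables, the next lemma is due to Phong, Stein and Sturm \cite{PSS}; see also \cite[Section 2]{Shi}. The use of triangles and of the maximal function comes from that line of work. We give a proof which needs no regularity in $t$. The notation is that of \eqref{Tq}.

\begin{lem}\label{L:flat}
Let $\Omega$ be a cell over a compact interval $I$, and let $A>0$ be continuous on $I$. Suppose that $A(t)\le P\le\Lambda A(t)$ on $\Omega$. Then the operator with amplitude $A^{1/2}\one_\Omega$ has norm at most $C(d,\Lambda)$.
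\end{lem}

\begin{proof}
Taking $\int A$ as the time variable, we may assume $A=1$.

\smallskip\noindent\emph{Reduction to triangles.}
If $\alpha$ and $\beta$ are monotone in opposite senses, one line $\xi=e$ separates their graphs. Otherwise we may assume that both are non-decreasing. Starting from $t_0=\min I$, let $e_k=\beta(t_k)$, and let $t_{k+1}$ be the first time at which $\alpha=e_k$, or $\max I$ if there is none. The process ends because $\min(\beta-\alpha)>0$. Cut $\Omega$ over $[t_k,t_{k+1}]$ along $\xi=e_k$. The lower pieces have non-overlapping projections on both axes, and so do the upper pieces. Hence it suffices to treat one piece. After reflections, conjugation and a slight shrinking of $I$,
\[
\Omega=\{t\in I,\ \alpha(t)<\xi<e\},\qquad\alpha\text{ non-decreasing},\quad w=e-\alpha>0 .
\]

\smallskip\noindent\emph{A smooth amplitude.}
Since $P$ is a polynomial in $\xi$, there is $c=c(d,\Lambda)>0$ such that
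\[
P\ge1/2,\quad|\partial_\xi^kP|\lesssim w(t)^{-k}\qquad\text{on }\Sigma(t)=(\alpha(t)-cw(t),\,e+cw(t)).
\]
The intervals $\Sigma(t)$ decrease with $t$. Let $t'<t$ and $\rho\lesssim w(t)$. Suppose that $g\in C_c^2(\Sigma(t))$ has support of length $O(\rho)$ and that $|g^{(k)}|\lesssim\rho^{-k}$ for $k\le2$. Two integrations by parts give
\begin{equation}\label{ibp}
\Big|\int e^{i(S(t,\xi)-S(t',\xi))}g(\xi)\,d\xi\Big|\lesssim\frac{\rho}{(1+\rho(t-t'))^2}.
\end{equation}
Put $\psi(t,\xi)=\psi_0((\xi-\alpha(t))/w(t))$, where $\psi_0\in C_c^\infty(-c,1+c)$ equals $1$ on $[0,1]$. By \eqref{ibp} with $\rho=w(t)$, we have $\n{T_\psi^*F}^2\lesssim\int|F|\,MF$. So $T_\psi$ is bounded.

\smallskip\noindent\emph{Removing a boundary layer.}
Divide $I$ into consecutive intervals $I_1,\dots,I_N$ such that $|I_i||\alpha(I_i)|=1$ for $i<N$ and $|I_N||\alpha(I_N)|\le1$. Their number is finite by the Cauchy--Schwarz inequality. Let
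\[
\tau_i=\min I_i,\qquad\ell_i=1/|I_i|,\qquad J_i=[\alpha(\tau_i),\alpha(\tau_i)+2\ell_i].
\]
For $t\in I_i$ put $\chi(t,\xi)=\chi_0((\xi-\alpha(t))/\ell_i)$, where $\chi_0$ is smooth, vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$.

The difference $\one_\Omega-\psi\chi\one_{\xi<e}$ is bounded and supported in $\bigcup I_i\times J_i$. For $i<N$ the left halves $\alpha(I_i)$ of the $J_i$ do not overlap, and
\[
|I_i|\Big(\int_{J_i}|f|\Big)^2\le4\int_{\alpha(I_i)}(Mf)^2 .
\]
For $i=N$ the left side is at most $2\n{f}^2_{L^2}$. So the difference defines a bounded operator, and it remains to bound $W=T_{\psi\chi}$.

\smallskip\noindent\emph{The diagonal blocks of $WW^*$.}
For $t\in I_i$, the amplitude $\psi\chi$ vanishes to the left of $J_i$ and equals $\psi$ to the right of $J_i$. The part on $I_i\times J_i$ has bounded Hilbert--Schmidt norm. Hence $\n{\one_{I_i}W}\lesssim1$.

\smallskip\noindent\emph{The off-diagonal blocks.}
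Let $t\in I_i$ and $t'<\tau_i$, and put $g(\xi)=(\psi\chi)(t,\xi)\,(\psi\chi)(t',\xi)$. This function is supported where $\ell_i/2\le\xi-\alpha(t)\lesssim w(t)$. Since $\alpha(t')\le\alpha(t)$ and $w(t')\ge w(t)$, it satisfies $|g^{(k)}|\lesssim(\xi-\alpha(t))^{-k}$. Decompose $g$ dyadically in $\xi-\alpha(t)$ and sum \eqref{ibp} over $\rho\gtrsim\ell_i$. The kernel $L$ of $WW^*$ then satisfies
\[
|L(t,t')|\lesssim\frac{|I_i|}{(t-t')(t-t'+|I_i|)}=\int_t^{t+|I_i|}\frac{d\tau}{(\tau-t')^2}.
\]
For $\tau=\tau_i+2y$ with $y>0$ we have
\[
\int_{t'<\tau_i}\frac{|F(t')|}{(\tau-t')^2}\,dt'\lesssim\frac{MF(\tau_i+y)}{y}.
\]
Therefore
\[
\int_{t'<\tau_i}|L(t,t')F(t')|\,dt'\lesssim\int_{(t-\tau_i)/2}^{|I_i|}MF(\tau_i+y)\,\frac{dy}y .
\]
By Hardy's inequality, the norm of the right side in $L^2(I_i)$ is $\lesssim\n{MF}_{L^2(I_i)}$. Squaring and summing in $i$ bounds the blocks below the diagonal. Those above it are their adjoints.
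\end{proof}

\begin{cor}\label{C:flat}
Let $b$, $q$ and $A=A(t)>0$ be tame, with $q$ bounded and of bounded support. If $q^2\le|P|$ and $|P|\approx A(t)$ wherever $q\ne0$, then $\n{T_q}\lesssim1$.
\end{cor}

\begin{proof}
We may assume $q\ge0$. Then
\[
q=A^{1/2}\int_0^C\one_{\{q>yA^{1/2}\}}\,dy .
\]
By (O1) and (O2), each of these sets splits into boundedly many cells on which $A$ is continuous and $P$ has a constant sign. Exhaust their time intervals by compact ones, apply Lemma \ref{L:flat}, and integrate in $y$.
\end{proof}

\end{document}
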